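# Sharp resolvent estimates for manifolds with many small wormholes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Anné and Post proved norm resolvent convergence for manifolds with many short thin handles, in parts of the "fading" and "adhering" regimes. They asked whether it holds in the remaining parameter regions. In their two-sheet model we determine both resolvent distances up to constant factors. This answers the question, with necessary and sufficient conditions and optimal rates. We also prove operator-norm estimates in the two borderline regimes, where the limit acquires a non-local coupling or an additional mass. Neither compactness nor periodicity is assumed.

## 1. Introduction

### 1.1 Setting

Let $X$ be a complete Riemannian manifold without boundary, of dimension $m\ge2$, with $\mathrm{Ric}\ge-K$ and injectivity radius at least $1/K$. It need not be connected. Functions are real, $\Delta\ge0$, and $S\subset\mathbb R^m$ is the unit sphere, of area $\omega$.

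Let $0<\ell\le1$ and $0<4\varepsilon\le\eta\le\eta_0$, where $\eta_0$ is a small constant. Let $I\subset X$ carry a fixed-point-free involution $p\mapsto\bar p$, and let $I^-$ contain one point of each pair. For fixed $\sigma\in(1,2]$ and $N\in\mathbb N$ we always assume:

**(H)** The balls $B(p,\sigma\varepsilon)$, $p\in I$, are disjoint. Each point lies in at most $N$ of the balls $U_p=B(p,\eta)$. If $m=4$, then $\eta^4\log(\eta/\varepsilon)\le1$.

The last condition can always be arranged by decreasing $\eta$. It holds for small $\varepsilon$ if $\eta\asymp\varepsilon^\alpha$ with $\alpha>0$.

Remove the holes $B=\bigcup_pB(p,\varepsilon)$. Join $\partial B(p,\varepsilon)$ to $\partial B(\bar p,\varepsilon)$ by a copy $C_p=C_{\bar p}$ of the cylinder $C_*=[0,\ell]\times\varepsilon S$, glued through normal coordinates in arbitrary orthonormal frames. Put $C=\bigcup C_p$ and $M=(X\setminus B)\cup C$. The Laplacian of $M$ is defined by the Dirichlet integral on $H^1(M)$, the space of piecewise $H^1$ functions with matching traces.

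All resolvents are taken at $-1$ and extended by zero to $L^2(X)\oplus L^2(C)$. We write $R_M$ and $R_X$ for those of $M$ and $X$.

Put $L=1$ if $m\ge3$ and $L=\log(\eta/\varepsilon)$ if $m=2$. Define
$$
\kappa=\frac{\varepsilon^{m-1}}{\eta^m(\ell+\varepsilon L)},\qquad
\tau=(\ell+\varepsilon)(\ell+\varepsilon L),\qquad
\nu=\kappa\tau=\frac{(\ell+\varepsilon)\varepsilon^{m-1}}{\eta^m},\qquad
\theta=\frac{\varepsilon^m}{\eta^m}.
$$
Here $\kappa$ measures conductance per unit volume, $\theta$ the volume fraction of the holes, and $\nu$ that of holes and handles together.

The two-sheet model of [AP] is the following additional hypothesis.

**(T)** There are non-empty open sets $\Omega^\pm$ whose $4a$-neighbourhoods are disjoint and are interchanged by an isometric involution $\phi$ with $\phi(\Omega^-)=\Omega^+$. The set $\Omega=\Omega^-\cup\Omega^+$ has empty boundary, or is a smooth domain whose boundary has a two-sided tubular neighbourhood of radius $4a$. Moreover $I^-\subset\Omega^-$, $\bar p=\phi(p)$, and $\Omega\subset\bigcup_pU_p$.

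Under (T), let $R_\infty$ be the resolvent of the Dirichlet integral on
$$V_\infty=\{f\in H^1(X): f=f\circ\phi\text{ on }\Omega\}.$$
Put $j=\frac12$ if $\partial\Omega\neq\emptyset$, and $j=1$ otherwise.

Constants in $\lesssim$ and $O(\cdot)$ depend only on $m,K,N,\sigma,a$ and the number $\Lambda$ below. For the lower bounds in Theorem 2, the constants and $\eta_0$ may also depend on $X$ and $\Omega$.

### 1.2 Previous results

Khrabustovskyi [K13] found the limiting spectra for two bounded flat domains joined by periodic tubes, in all the regimes of Theorems 1–4, without rates. Homothetic handles were treated by $\Gamma$-convergence in [DGM]. Non-local limits appear in [BK, K09]. For the related problems of Dirichlet holes and of passages along a hypersurface, see [KP, K24, EK].

The best operator-norm results I know for the present problem are those of Anné and Post [AP, §3]. For $\eta\asymp\varepsilon^\alpha$ and $\ell=\varepsilon^\lambda$, they cover the following cases.

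* **Fading** ($R_M\to R_X$), if $\kappa\to0$ and $0<\lambda<1$, with an error bound no smaller than $\sqrt\kappa+\ell$. For $\lambda\ge1$ they need $\alpha<1/3$ if $m=3$ and $\alpha<1/2$ if $m\ge4$.
* **Adhering** ($R_M\to R_\infty$), if $\kappa\to\infty$, $\nu\to0$ and $\lambda<m+1-m\alpha$, with an error bound no smaller than $\kappa^{-j/2}$. If $\partial\Omega\ne\emptyset$, they also need $\kappa\eta\to\infty$.

They leave the other regions open and defer the critical case $\kappa\asymp1$.

### 1.3 Results

**Theorem 1 (fading).** For every pairing of the holes, $\|R_M-R_X\|\lesssim\kappa+\tau$.

**Theorem 2 (sharp estimates).** Under (T),
$$
\|R_M-R_X\|\asymp\min\{1,\ \kappa+\tau\},\qquad
\|R_M-R_\infty\|\asymp\min\{1,\ \kappa^{-j}+\sqrt\nu\}.
$$

Thus the handles fade if and only if $\kappa,\tau\to0$. They adhere if and only if $\kappa\to\infty$ and $\nu\to0$.

For the critical regime, let $\langle f\rangle_p$ be the mean of $f$ over $U_p$, and put
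$$
c=\omega\Big(\ell\varepsilon^{1-m}+2\int_\varepsilon^\eta t^{1-m}dt\Big)^{-1}\asymp\kappa\eta^m,\qquad
\langle W_\varepsilon f,f\rangle=c\sum_{p\in I^-}\big(\langle f\rangle_p-\langle f\rangle_{\bar p}\big)^2 .
$$
For a measure $\pi$ on $X\times X$ whose marginals have bounded densities, let $W_\pi$ be the bounded operator with form $\iint(f(x)-f(y))^2d\pi$.

**Theorem 3 (critical regime, arbitrary pairing).** Let $N=1$ and $\kappa\le\Lambda$. For an operator $0\le W\lesssim1$ on $L^2(X)$, put $R_W=(\Delta+W+1)^{-1}$ and $\mathfrak d=\|R_X(W_\varepsilon-W)R_X\|$.

(a) We have $\|R_M-R_W\|\lesssim\mathfrak d+\ell+\eta$ and $\mathfrak d\lesssim\|R_M-R_W\|+\ell+\eta$.

(b) Let $\pi=\sum_{p\in I^-}\pi_p$ have marginal densities at most $\Lambda$. Suppose each $\pi_p$ has mass $c$ and is concentrated on $B(p,\beta)\times B(\bar p,\beta)$, where $\eta\le\beta\le\eta_0$. Then $\|R_M-R_{W_\pi}\|\lesssim\ell+\beta$.

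(c) Let $X$ be compact and $\ell,\eta\to0$. If $c\sum_{p\in I^-}\delta_{(p,\bar p)}\to\pi$ weakly, which always holds along a subsequence, then $\|R_M-R_{W_\pi}\|\to0$.

When $\nu\asymp1$ the handles carry mass, and the Hilbert spaces must be identified differently. Choose disjoint measurable sets $Y_p\subset U_p$, $p\in I^-$, with $|Y_p|\ge\eta^m/\Lambda$. For large $\Lambda$ they exist: divide the overlaps evenly. Put $\rho_\varepsilon=\sum_p|C_*||Y_p|^{-1}1_{Y_p}$ and $\mathcal K=L^2(X\times C_*)$. Embed $L^2(C)$ isometrically in $\mathcal K$ by
$$(h_p)\mapsto\sum_p|Y_p|^{-1/2}1_{Y_p}\otimes h_p .$$
For a function $0\le\rho\le\Lambda$, embed $L^2(X,(1+\rho)\,d\mathrm{vol})$ isometrically in $L^2(X)\oplus\mathcal K$ by
$$f\mapsto(f,Z_\rho f),\qquad Z_\rho f=\sqrt\rho f\otimes|C_*|^{-1/2}.$$
Let $R_{\infty,\rho}$ be the resolvent, in this weighted space, of the unweighted Dirichlet integral on $V_\infty$.

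**Theorem 4 (heavy handles).** Assume (T) and $\nu\le\Lambda$. Then, in $L^2(X)\oplus\mathcal K$,
$$\|R_M-R_{\infty,\rho}\|\lesssim\kappa^{-j}+\sqrt{\theta+\tau}+\|\sqrt\rho-\sqrt{\rho_\varepsilon}\|_{H^1\to L^2}.$$
The last term is the norm of a multiplication operator.

I do not claim that the rates in Theorems 3 and 4 are optimal.

**Power laws.** Let $\eta\asymp\varepsilon^\alpha$ and $\ell=\varepsilon^\lambda$, with $0<\alpha<1$ and $\lambda>0$. Put $\mu=\min(\lambda,1)$ and $k=m-1-m\alpha-\mu$.

| Range | Limit | Error |
|---|---|---|
| $k>0$ | $R_X$ | $\asymp\varepsilon^k+\varepsilon^{2\mu}$ |
| $k=0$ | coupled | Theorem 3 |
| $-2\mu<k<0$ | $R_\infty$ | $\asymp\varepsilon^{-jk}+\varepsilon^{\mu+k/2}$ |
| $k=-2\mu$ | weighted | Theorem 4 |

If $m=2$ and $\lambda\ge1$, multiply $\varepsilon^{-jk}$ by $|\log\varepsilon|^j$. For $k<-2\mu$ the volume fraction $\nu$ diverges.

Besides the optimal rates and the two borderline cases, the following ranges are new:

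* fading for $m\ge5$, $\lambda\ge1$ and $\frac12\le\alpha<\frac{m-2}m$;
* within the adhering range, all $\lambda\ge m+1-m\alpha$;
* within the adhering range, the strip $-\alpha<k<0$ when $\partial\Omega\ne\emptyset$.

**Remark (the distance).** Let $R_0$ be $R_X$ or $R_\infty$. Let $P_M$ and $P_0$ be the projections onto $L^2(M)$ and onto the limit Hilbert space. They commute, and $J=P_M|_{\operatorname{ran}P_0}$ is the identification operator of [AP]. We have
$$R_M-R_0=P_M(R_M-R_0)P_0+R_M(1-P_0)-(1-P_M)R_0 .$$
So $\|R_M-R_0\|$ is within a factor $3$ of the largest of $\|R_MJ-JR_0\|$, $\|(1-JJ^*)R_M\|$ and $\|(1-J^*J)R_0\|$. These quantities define generalised norm resolvent convergence; see [PZ]. Our distance also bounds the Hausdorff distance between the spectra of the resolvents.

**Remark (touching holes).** The hypotheses of [AP] formally allow $\sigma=1$, but then fading can fail. Join two planes straight across at three mutually tangent discs, with $\ell=\varepsilon^7$. On the two enclosed curvilinear triangles put $w=\min\{1,\operatorname{dist}(\cdot,\text{cusps})/\sqrt{\varepsilon\ell}\}$. Extend $w$ by zero in the planes and constantly along the handles. Its energy is $O(\sqrt{\ell/\varepsilon})=O(\varepsilon^3)$, and $\|w\|^2\asymp\varepsilon^2$. Hence $\langle w,R_Mw\rangle\sim\|w\|^2$, whereas $\langle w,R_Xw\rangle=o(\|w\|^2)$.

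**Method.** We use trial functions that are constant on each hole, so very short handles cause no loss. We estimate the quadratic form of the resolvent difference, where the energy error enters squared, as in the Aubin–Nitsche argument. At $\partial\Omega$, a trace inequality replaces the cut-off of [AP].

## 2. Local estimates

We write $\|\cdot\|_Y$ and $\langle\cdot,\cdot\rangle_Y$ for the norm and inner product of $L^2(Y)$. The definitions give
$$
\kappa\eta^m\le\frac{\varepsilon^{m-2}}L,\qquad \kappa\eta^2\le1,\qquad
\ell^2+\varepsilon^2L\le\tau\le(\ell+\eta)^2,\qquad\theta\le\nu\lesssim\kappa .
$$

The first lemma is a Jacobi field estimate of the kind due to Brocks and to Dai and Wei [DW].

**Lemma 2.1.** In polar normal coordinates $(r,\vartheta)$ on any ball of radius $4\eta_0$, the metric is Euclidean up to a factor $1+O(\sqrt r)$. The volume element is $(1+O(r))r^{m-1}dr\,d\vartheta$.

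*Proof.* We use an elementary fact:
$$h'\le K-\frac{h^2}{m-1}\ \text{ on }(-2t_0,2t_0)\quad\Longrightarrow\quad|h|\le\mathrm{const}(m,K,t_0)\ \text{ on }[-t_0,t_0].\tag{1}$$
Indeed, a larger value of $|h|$ forces blow-up, forwards or backwards, within time $t_0$.

Let $\gamma$ be a unit speed geodesic with $\gamma(0)$ the centre, and let $t_0=1/(5K)$. Let $A(t)$ be the shape operator at $\gamma(t)$ of the distance spheres about $\gamma(-2t_0)$, in a parallel frame. The Riccati equation gives $(\operatorname{tr}A)'+|A|^2\le K$. By (1), $\operatorname{tr}A=O(1)$ on $[0,t_0]$. Integrating, $\int_0^{t_0}|A|^2\lesssim1$.

Solve $Y'=AY$ with $Y(0)=1$. Then $Y=1+O(\sqrt t)$ and $\det Y=1+O(t)$. Since $Y$ solves the Jacobi equation and $A$ is symmetric,
$$\mathsf J(r)=Y(r)\int_0^r(Y^TY)^{-1}dt$$
is the Jacobi tensor with $\mathsf J(0)=0$ and $\mathsf J'(0)=1$. So $\mathsf J(r)/r=1+O(\sqrt r)$.

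For a matrix $E=O(\sqrt r)$ we have $\det(1+E)=1+\operatorname{tr}E+O(r)$. Hence $(Y^TY)^{-1}-1$ has trace $O(r)$ on $[0,r]$, and so does its average. Therefore $\det(\mathsf J(r)/r)=1+O(r)$. ∎

Consequently the scaled Poincaré and Friedrichs inequalities hold uniformly on small balls. The usual scale-invariant extension from the disjoint annuli $\{\varepsilon<r<\sigma\varepsilon\}$ gives a uniformly bounded extension operator $H^1(X\setminus B)\to H^1(X)$.

We also use $\||df|\|_{H^1}\le\|f\|_{H^2}$, and the standard consequence of Bochner's formula
$$\|f\|_{H^2(X)}\lesssim\|(\Delta+1)f\|\qquad(f\in\operatorname{dom}\Delta);$$
see [AP, App. B].

Let $\mathcal V$ consist of the $w\in H^1(X)\oplus H^1(C)$ with matching traces, and put $\|w\|_1^2=\|w\|_{H^1(X)}^2+\|dw\|_C^2$. Every $w\in H^1(M)$ extends to an element of $\mathcal V$ with $\|w\|_1\lesssim\|w\|_{H^1(M)}$.

In polar coordinates about $p$, write $h(r)=h(r,\cdot)\in L^2(S)$, and let $h_p$ be the mean of $h(\varepsilon)$ over $S$. Put $B'=\bigcup_pB(p,\sigma\varepsilon)$ and
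$$\Gamma(r)=\int_r^{2\eta}t^{1-m}dt,\qquad Q=\eta^{2-m}+\int_\varepsilon^\eta t^{3-m}dt .$$
The first-order estimates in the next lemma are variants of those in [K13, AP].

**Lemma 2.2.** For $h\in H^1(X)$, $f\in H^2(X)$ and $w\in\mathcal V$,
$$\|h(r)-\langle h\rangle_p\|_S^2\lesssim\Gamma(r)\|dh\|_{U_p}^2\qquad(0<r\le\eta),\tag{2}$$
$$\|f(r)-\langle f\rangle_p\|_S^2\lesssim Q\|f\|_{H^2(U_p)}^2\qquad(\varepsilon\le r\le\eta),\tag{3}$$
$$\eta^m\sum_ph_p^2\lesssim(1+\kappa^{-1})\|h\|_{H^1}^2,\qquad\sum_p\|h-h_p\|_{U_p}^2\lesssim\kappa^{-1}\|dh\|^2,\tag{4}$$
$$\sum_p\sup_{\varepsilon\le r\le\eta}\|f(r)\|_S^2\lesssim(\eta^{-m}+\varepsilon^{4-m})\|f\|_{H^2}^2,\tag{5}$$
$$\eta^m(w_p-w_{\bar p})^2\lesssim\kappa^{-1}\|dw\|_{C_p}^2,\qquad\|w-w_p\|_{C_p}^2\lesssim\tau\|dw\|_{C_p}^2,\tag{6}$$
$$\|h\|_{B'}^2\lesssim(\theta+\tau)\|h\|_{H^1}^2,\qquad\|w\|_{B\cup C}^2\lesssim(\nu+\tau)\|w\|_1^2.\tag{7}$$

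*Proof.* For $t\in(\eta/2,\eta)$, Cauchy–Schwarz along rays gives $\|h(r)-h(t)\|_S^2\lesssim\Gamma(r)\|dh\|_{U_p}^2$. Average over $t$, and use Poincaré's inequality on $U_p$ and $\Gamma(r)\gtrsim\eta^{2-m}$. This gives (2).

For (3), put $u=|df|$. Then
$$\|f(r)-f(\eta)\|_S\le\int_\varepsilon^\eta\|u(t)\|_S\,dt\le\eta\|u(\eta)\|_S+\int_\varepsilon^\eta t\|\partial_tu(t)\|_S\,dt .$$
The square of the last integral is $\lesssim\int_\varepsilon^\eta t^{3-m}dt\,\|du\|_{U_p}^2$. Now apply (2) at radius $\eta$ to $f$ and to $u$.

We have $\langle h\rangle_p^2\lesssim\eta^{-m}\|h\|_{U_p}^2$ and $\eta^m\Gamma(\varepsilon)\lesssim\kappa^{-1}$. So (2), Poincaré's inequality and bounded overlap give (4). Likewise (3) gives (5), because $Q\lesssim\eta^{-m}+\varepsilon^{4-m}$. This is the only use of the last condition in (H).

Cauchy–Schwarz along the cylinder and Poincaré's inequality on its cross-sections give (6).

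Integrating (2), with $\int_0^{\sigma\varepsilon}\Gamma(r)r^{m-1}dr\lesssim\varepsilon^2L$, gives the first part of (7). The second follows from the first, (4), (6) and $|C_*|\lesssim\nu\eta^m$. ∎

## 3. Trial functions and the proof of Theorem 1

Let $g\in H^1(X)$ be constant on each hole. Let $v=Tg\in\mathcal V$ be its extension that is affine along each handle and constant on cross-sections. For $w\in\mathcal V$,
$$\langle dv,dw\rangle_C=\frac{\omega\varepsilon^{m-1}}\ell\sum_{p\in I^-}(g_p-g_{\bar p})(w_p-w_{\bar p}),\qquad\|v\|_{B\cup C}^2\lesssim\nu\eta^m\sum_pg_p^2.\tag{8}$$

Given $F\in L^2(X)\oplus L^2(C)$, put
$$b_Y(u,w)=\langle du,dw\rangle_Y+\langle u,w\rangle_Y,\qquad\Phi_Y(w)=2\langle F,w\rangle_Y-b_Y(w,w),$$
and $\operatorname{Res}(w)=\langle F,w\rangle_M-b_M(v,w)$. Then $\operatorname{Res}(w)=b_M(R_MF-v,w)$. Completing the square and using the extension operator, we get
$$\langle F,R_MF\rangle=\Phi_M(v)+\|R_MF-v\|_{H^1(M)}^2,\qquad\|R_MF-v\|_{H^1(M)}\lesssim\sup_{\|w\|_1\le1}|\operatorname{Res}(w)|.\tag{9}$$
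Since $dg=0$ on $B$,
$$\operatorname{Res}(w)=\langle F,w\rangle_X-b_X(g,w)-\langle dv,dw\rangle_C+\langle F-v,w\rangle_C-\langle F-v,w\rangle_B,\tag{10}$$
$$\Phi_M(v)=\Phi_X(g)-\|dv\|_C^2+\langle2F-v,v\rangle_C-\langle2F-v,v\rangle_B.\tag{11}$$

We make a function constant on the holes in two ways. Let $\chi_p$ be the radial function that equals $1$ for $r\le\varepsilon$, vanishes for $r\ge\sigma\varepsilon$, and is affine in between. Put
$$h^\flat=h-\sum_p\chi_p(h-h_p).$$
The scaled Poincaré inequality gives $\|h-h^\flat\|_{H^1}\lesssim\|dh\|_{B'}$. Applying (7) to $|df|$, we obtain
$$\|f-f^\flat\|_{H^1}^2\lesssim(\theta+\tau)\|f\|_{H^2}^2.\tag{12}$$

Next let $\zeta_p=\chi_p$ if $m\ge3$, and $\zeta_p=\min\{1,L^{-1}\log_+(\eta/r)\}$ if $m=2$. Define
$$
h^\sharp=\begin{cases}h^\flat,&\ell\ge\varepsilon L,\\(1-\max_p\zeta_p)h,&\ell<\varepsilon L,\end{cases}
\qquad\mathcal E(h)=\|h-h^\sharp\|_{H^1(X)}^2+\|dTh^\sharp\|_C^2 .
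$$
In both cases $|(h^\sharp)_p|\le|h_p|$. Put $\xi=\theta+\kappa\eta^2$. This tends to $0$ as $\varepsilon/\eta\to0$, uniformly in $\ell$.

**Lemma 3.1.** (a) For $f\in H^2(X)$ we have $\mathcal E(f)\lesssim(\kappa+\tau)\|f\|_{H^2}^2$.

(b) Let $h$ be Lipschitz with compact support and $|dh|\lesssim1$. Let $\Sigma$ be the union of those $U_p$ on which $h\not\equiv0$, and let $A=\sup_\Sigma|h|$. Then
$$\mathcal E(h)\lesssim|\Sigma|(\kappa A^2+\xi),\qquad\|h-h^\sharp\|^2\lesssim|\Sigma|A^2\xi,\qquad\|Th^\sharp\|_{B\cup C}^2\lesssim|\Sigma|A^2\kappa .$$

*Proof.* In (b), only $O(|\Sigma|\eta^{-m})$ points $p$ contribute. So its last estimate follows from (8).

Suppose $\ell\ge\varepsilon L$. Then $\varepsilon^{m-1}/\ell\le2\kappa\eta^m$, so
$$\mathcal E(h)\lesssim\|dh\|_{B'}^2+\kappa\eta^m\sum_ph_p^2 .$$
Part (a) follows from (5), (7) and $\kappa\eta^m\varepsilon^{4-m}\le\varepsilon^2$. Part (b) follows because the contributing part of $B'$ has volume $O(|\Sigma|\theta)$.

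Suppose $\ell<\varepsilon L$. Then $Th^\sharp=0$ on $C$, and
$$\mathcal E(h)\lesssim\sum_p\big(\|h\,d\zeta_p\|^2+\|\zeta_ph\|^2+\|\zeta_pdh\|^2\big).$$
We have $\|d\zeta_p\|^2\lesssim\varepsilon^{m-2}/L\le2\kappa\eta^m$. Friedrichs' inequality then gives $\|\zeta_p\|^2\lesssim\kappa\eta^{m+2}$. These two bounds prove (b).

For (a), the function $|d\zeta_p|$ is radial and supported in $\varepsilon\le r\le\eta$, so (5) bounds the first sum as before. If $m\ge3$, the other two sums are bounded by (7). If $m=2$, then (2) gives, for $u=f$ and $u=|df|$,
$$\|\zeta_pu\|^2\lesssim\frac{\|u\|_{H^1(U_p)}^2}{L^2}\int_0^\eta\log^2\frac\eta r\,\Big(\eta^{-2}+\log\frac{2\eta}r\Big)r\,dr\lesssim\frac{\|u\|_{H^1(U_p)}^2}{L^2}.$$
Since $L^{-2}\lesssim\kappa$ in this case, (a) follows. ∎

**Proof of Theorem 1.** All resolvents lie between $0$ and $1$, so we may assume $\delta:=\kappa+\tau\le1$. Let $\|F\|=1$, $f=R_XF$, $g=f^\sharp$ and $v=Tg$. Then $\|f\|_{H^2}\lesssim1$, so $\mathcal E(f)\lesssim\delta$. By (8) and (5),
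$$\|v\|_{B\cup C}^2\lesssim\nu+(\ell+\varepsilon)\varepsilon^3\le\kappa\tau+\tau^2\le\delta^2 .$$

Since $\Phi_X(g)=\langle F,f\rangle-\|f-g\|_{H^1}^2$, formula (11) gives $\Phi_M(v)=\langle F,f\rangle+O(\delta)$.

The first two terms of (10) equal $b_X(f-g,w)$. So (7) gives $|\operatorname{Res}(w)|\lesssim\sqrt\delta\,\|w\|_1$.

By (9), $\langle F,(R_M-R_X)F\rangle=O(\delta)$. As $R_M-R_X$ is self-adjoint, the theorem follows. ∎

## 4. Upper bounds for adhering handles

Assume (T) and $\eta_0\le a$. Let $s$ be the signed distance to $\partial\Omega$, negative in $\Omega$, and put $D=\{s>0\}$. On the $4a$-neighbourhood of $\Omega$, let $h^e$ and $h^o$ denote the even and odd parts of $h$ under $\phi$.

The Riccati inequality and (1) give $|\Delta s|\lesssim1$ on $\{|s|\le2a\}$. So $\partial\Omega$ has bounded mean curvature, and the volume element of this collar is comparable to the product one. The one-dimensional trace inequality yields
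$$\|h\|_{\{s=-t\}}^2\lesssim\|h\|_\Omega\|h\|_{H^1(\Omega)},\qquad\|h\|_{\{s=t\}}^2\lesssim\|h\|_D\|h\|_{H^1(D)}\qquad(0\le t\le a).\tag{13}$$

For $w\in\mathcal V$, on $U_p$ we have
$$2w^o=(w-w_p)-(w-w_{\bar p})\circ\phi+(w_p-w_{\bar p}).$$
The $U_p$ cover $\Omega$. Hence (4) and (6), and then (13), give
$$\|w^o\|_\Omega^2\lesssim\kappa^{-1}\|w\|_1^2,\qquad\|w^o\|_{\partial\Omega}^2\lesssim\kappa^{-1/2}\|w\|_1^2.\tag{14}$$
The first of these is the anti-symmetric estimate of [AP].

Solutions of the limit problem generally have a kink at $\partial\Omega$, so they are not in $H^2(X)$. We separate the kink from the regular part.

**Lemma 4.1.** Let $f\in V_\infty$ satisfy $b_X(f,h)=\langle G,h\rangle$ for all $h\in V_\infty$, where $\|G\|\lesssim1$. Then $f=f_1+f_2$, where $f_1$ is even on $\{s<a\}$, $f_2=0$ on $\Omega$, and
$$\|f_1\|_{H^2(X)}+\|f_2\|_{H^2(D)}\lesssim1 .$$
If $\partial\Omega=\emptyset$, then $f_2=0$. For all $h\in H^1(X)$,
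$$|\langle G,h\rangle-b_X(f,h)|\lesssim\|h^o\|_\Omega+\|h^o\|_{\partial\Omega}.\tag{15}$$

*Proof.* Clearly $\|f\|_{H^1}\lesssim1$. Test functions supported in $D$ show that $(\Delta+1)f=G$ in $D$. Even test functions show that $(\Delta+1)f^e=G^e$ in $\{s<4a\}$.

Let $\chi$ be a smooth function of $s$, equal to $1$ for $s\le a$ and to $0$ for $s\ge2a$. Put $f_2=\chi f^o$ and $f_1=f-f_2$. Since $|d\chi|+|\Delta\chi|\lesssim1$, we have $(\Delta+1)f_2=G_2$ in $D$ with $\|G_2\|\lesssim1$.

The open sets $\{s<a\}$ and $D$ cover $X$, and $f_1=f^e$ on the first. So $(\Delta+1)f_1\in L^2(X)$, and it equals $G^e$ on $\Omega$ and $G-G_2$ on $D$. Thus $\|f_1\|_{H^2}\lesssim1$.

The function $f_2$ has zero trace on $\partial D$. By local boundary regularity it lies in $H^2_{\rm loc}(\overline D)$. We obtain a uniform bound as in Reilly's formula. For smooth $u$, Bochner's identity reads
$$|\nabla^2u|^2-(\Delta u)^2+\mathrm{Ric}(\nabla u,\nabla u)=\operatorname{div}\big(\nabla_{\nabla u}\nabla u+(\Delta u)\nabla u\big).$$
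If $u=0$ on $\partial D$, the normal component of the vector field on the right is, up to sign, the mean curvature times $|du|^2$. Integrate against $\psi^2$, where $\psi$ has compact support, $0\le\psi\le1$ and $|d\psi|\le1$. By local approximation the result applies to $f_2$, and it gives
$$\|\psi\nabla^2f_2\|_D^2\lesssim1+\|\psi\nabla^2f_2\|_D+\|\psi\,df_2\|_{\partial D}^2\lesssim1+\|\psi\nabla^2f_2\|_D .$$
The last step is (13) for $\psi|df_2|$. Letting $\psi\uparrow1$ gives $\|f_2\|_{H^2(D)}\lesssim1$.

Finally, Green's formula gives
$$\langle G,h\rangle-b_X(f,h)=\langle G^o,h\rangle_\Omega+\langle\partial_sf_2,h\rangle_{\partial\Omega}.$$
Both $G^o$ and $\partial_sf_2$ are odd, so $h$ may be replaced by $h^o$ on the right. Now (13) gives (15). ∎

The next proposition treats light and heavy handles together.

**Proposition 4.2.** Let $\mathcal K\supset L^2(C)$ be a Hilbert space. Let $Z:L^2(X)\to\mathcal K$ satisfy $\|Z\|\lesssim1$ and
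$$\|w|_C-Z(w|_X)\|\le\gamma\|w\|_1\qquad(w\in\mathcal V).$$
Let $R_Z$ be the resolvent, in $L^2(X)\oplus\mathcal K$, of the form $\|df\|^2$ on $\{(f,Zf):f\in V_\infty\}$. Then
$$\|R_M-R_Z\|\lesssim\delta:=\kappa^{-j}+\sqrt{\theta+\tau}+\gamma .$$

*Proof.* We may assume $\delta\le1$, so $\kappa\ge1$. Let $F=(F_X,F')$ be a unit vector, and write $R_ZF=(f,Zf)$. Lemma 4.1 applies with $G=F_X+Z^*(F'-Zf)$. Put
$$g=f_1^\flat+\Big(1-\sum_p\chi_p\Big)f_2,\qquad v=Tg .$$
The isometry $\phi$ preserves radial functions and spherical means. Hence $g\in V_\infty$ and $g_p=g_{\bar p}$. In particular $dv=0$ on $C$.

By (13), $\|df_2\|_{\{0<s<2\varepsilon\}}^2\lesssim\varepsilon$. As $f_2$ vanishes at $s=0$, also $\|f_2\|_{\{0<s<2\varepsilon\}}^2\lesssim\varepsilon^3$. Since $B'\subset\{s<2\varepsilon\}$, it follows that
$$\Big\|f_2\sum_p\chi_p\Big\|_{H^1}^2\lesssim\varepsilon\le\kappa^{-1/2}.$$
This term is absent when $j=1$. With (12) we obtain $\|f-g\|_{H^1}^2\lesssim\delta$ and $\|v\|_1\lesssim1$.

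Formulas (9)–(11) hold with $\langle\cdot,\cdot\rangle_C$ read as the inner product of $\mathcal K$. Let $\|w\|_1\le1$. The terms over $B$ are $O(\delta)$ by (7). Replacing $v|_C$ and $w|_C$ by $Zg$ and $Zw$ costs $O(\gamma)$. So (10), (15) and (14) give
$$\operatorname{Res}(w)=\big[\langle G,w\rangle_X-b_X(f,w)\big]+b_X(f-g,w)+\langle Z(f-g),Zw\rangle+O(\delta)=O(\sqrt\delta).$$
Similarly, since $g\in V_\infty$, formula (11) gives
$$
\begin{aligned}
\Phi_M(v)&=\Phi_X(g)+\langle2F'-Zg,Zg\rangle+O(\delta)\\
&=\langle F,R_ZF\rangle-\|f-g\|_{H^1}^2-\|Z(f-g)\|^2+O(\delta).
\end{aligned}
$$
By (9), $\langle F,(R_M-R_Z)F\rangle=O(\delta)$. ∎

**Upper bounds in Theorem 2.** The first is Theorem 1. For the second we may assume $\kappa\ge1$, so that $\tau\le\nu$. Take $\mathcal K=L^2(C)$ and $Z=0$. By (7) we may take $\gamma\lesssim\sqrt\nu$. ∎

**Proof of Theorem 4.** At $(x,y)\in Y_p\times C_*$, the function $w|_C-Z_{\rho_\varepsilon}w$ equals $|Y_p|^{-1/2}(w|_{C_p}(y)-w(x))$. Elsewhere it vanishes. By (6) and (4), its squared norm is
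$$\lesssim\sum_{p\in I^-}\big(\|w-w_p\|_{C_p}^2+\nu\|w-w_p\|_{U_p}^2\big)\lesssim(\tau+\nu\kappa^{-1})\|w\|_1^2=2\tau\|w\|_1^2 .$$
Apply Proposition 4.2 with $Z=Z_\rho$ and $\gamma\lesssim\sqrt\tau+\|\sqrt\rho-\sqrt{\rho_\varepsilon}\|_{H^1\to L^2}$. ∎

## 5. Lower bounds in Theorem 2

Put $\delta_0=\|R_M-R_X\|$ and $\delta_\infty=\|R_M-R_\infty\|$. Fix $\psi\in C_c^\infty(\Omega^-)$ equal to $1$ on a ball $O$, and let $\psi_\pm=\psi\pm\psi\circ\phi$. By the covering hypothesis, the set $I_O=\{p:U_p\subset O\}$ has $\gtrsim\eta^{-m}$ elements.

For $Y=M$ or $Y=X$, and $0\ne w\in H^1(Y)$, Cauchy–Schwarz gives
$$\langle F,R_YF\rangle\ge\langle F,w\rangle_Y^2/b_Y(w,w).\tag{16}$$

**Step 1: $\delta_0,\delta_\infty\gtrsim\sqrt\theta$.** For $F=(\Delta+1)\psi_+$ we have $R_XF=R_\infty F=\psi_+$. On the other hand $R_MF=0$ on $B$, and $\|\psi_+\|_B^2\gtrsim\theta$.

This proves both lower bounds if $\varepsilon/\eta$ is bounded below. From now on we may therefore assume that $\xi$ is smaller than any prescribed constant.

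**Step 2: $\delta_0\gtrsim\tau$.** Take $F=w=\sin(\pi t/\ell)$ on one handle, where $t$ is the longitudinal coordinate. Then $R_XF=0$, and (16) gives $\delta_0\gtrsim\ell^2$.

Take $F=w=(\varepsilon-r)_+$ in one hole. Then $R_MF=0$, and (16) gives $\delta_0\gtrsim\varepsilon^2$.

This suffices for $m\ge3$. For $m=2$, use Step 1 and $\tau\lesssim\ell^2+\varepsilon^2L^2\lesssim\ell^2+\sqrt\theta$.

**Step 3: $\delta_0\gtrsim\min(1,\kappa)$.** Let $f=\psi_-$, $F=(\Delta+1)f$ and $u=R_MF$. Let $e\in H^1(X)$ be the extension of $(u-f)|_{X\setminus B}$.

Expand the identity $\langle F,u\rangle=\Phi_{X\setminus B}(f+e)-b_C(u,u)$. We have $b_X(f,e)=\langle F,e\rangle$, and $B\cap\operatorname{supp}f$ has volume $O(\theta)$. Therefore
$$b_{X\setminus B}(e,e)+b_C(u,u)=\langle F,f-u\rangle+O\big(\theta+\sqrt\theta\,\|e\|_{H^1}\big).$$
Hence $\|e\|_{H^1(X)}^2+\|du\|_C^2\lesssim\delta_0+\theta\lesssim\delta_0$.

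For $p\in I_O$ we have $2=(u_p-u_{\bar p})-e_p+e_{\bar p}$. Square this, multiply by $\eta^m$, and sum over $I_O$. By (4) and (6), $1\lesssim(1+\kappa^{-1})\delta_0$.

**Step 4: $\delta_\infty\gtrsim(1+\kappa)^{-1}$.** Take $F=\psi_-$, so that $R_\infty F=0$, and take $w=T\psi_-^\sharp$. By Lemma 3.1(b),
$$\langle F,w\rangle_M=\|\psi_-\|^2+O(\sqrt\xi)\gtrsim1,\qquad b_M(w,w)\lesssim1+\kappa .$$
Apply (16). From now on we may also assume that $\kappa$ is larger than any prescribed constant.

**Step 5: $\delta_\infty\gtrsim\min(1,\sqrt\nu)$.** By Step 1 we may assume $\ell\ge\varepsilon$, so that $|C_*|\asymp\nu\eta^m$. We may also assume that $\delta_\infty$ is small.

Let $u\in\mathcal V$ be the extension of $R_M(\Delta+1)\psi_+$. Then $\|u\|_1\lesssim1$, $\|u\|_C\lesssim\delta_\infty$ and $\|u\|_\Omega\gtrsim1$. By (4) and (6),
$$1\lesssim\kappa^{-1}+\eta^m\sum_pu_p^2\lesssim\kappa^{-1}+\nu^{-1}(\|u\|_C^2+\tau)\lesssim\kappa^{-1}+\nu^{-1}\delta_\infty^2 .$$
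Since $\kappa$ is large, the claim follows.

**Step 6: $\delta_\infty\gtrsim\kappa^{-1/2}$ if $\partial\Omega\ne\emptyset$.** We let an odd function penetrate a distance of order $\kappa^{-1/2}$ into $\Omega$. Fix an odd $\varphi\in C_c^\infty(\{|s|<a\})$ with $\|\varphi\|_{\partial\Omega}=1$. Put
$$h_t=\varphi\cdot(s+t)_+,\qquad f=h_0,\qquad F=1_D\,(\Delta+1)(\varphi s).$$
Green's formula gives $\langle F,h\rangle-b_X(f,h)=\langle\varphi,h\rangle_{\partial\Omega}$. This vanishes for $h\in V_\infty$, so $f=R_\infty F$.

On $D$ we have $h_t=f+t\varphi$, so $\Phi_D(h_t)=\langle F,f\rangle+2t+O(t^2)$. On $\{-t<s<0\}$ we have $|dh_t|^2=\varphi^2+O(t)$, so $\Phi_\Omega(h_t)=-t+O(t^2)$. Thus
$$\Phi_X(h_t)=\langle F,f\rangle+t+O(t^2).$$

Let $t=\beta\kappa^{-1/2}$, with a small constant $\beta$. We may assume $\kappa\ge1$ and $\xi\le\beta^2$. Then $\eta\le t\le\beta$.

Apply Lemma 3.1(b) to $h_t$. Since $I\subset\Omega$, the set $\Sigma$ lies in $\{-3t<s<t\}$ and in a fixed compact set. So $|\Sigma|\lesssim t$ and $A\lesssim t$. With $g=h_t^\sharp$ and $v=Tg$ we get
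$$\mathcal E(h_t)+\|v\|_{B\cup C}^2\lesssim\beta^2t .$$

The difference $g-h_t$ vanishes outside $\Sigma$, and $F$, $h_t$, $dh_t$ are bounded. Hence
$$\Phi_X(g)-\Phi_X(h_t)=O\big(\sqrt{|\Sigma|\,\mathcal E(h_t)}+\mathcal E(h_t)\big)=O(\beta t).$$
Also $F=0$ on $C$, and $\langle F,v\rangle_B=O(|\Sigma|A)=O(t^2)$. By (9) and (11),
$$\langle F,(R_M-R_\infty)F\rangle\ge t-O(\beta t).$$
The implied constant does not depend on $\beta$. Choosing $\beta$ small proves the claim.

Steps 2 and 3 give the first lower bound of Theorem 2. Steps 4–6 give the second. ∎

## 6. Proof of Theorem 3

**(a)** Since $c\lesssim\eta^m$, we have $c\sum_p\langle h\rangle_p^2\lesssim\|h\|^2$. So $\|W_\varepsilon\|\lesssim1$. We first show that
$$\|R_M-R_{W_\varepsilon}\|\lesssim\ell+\eta.\tag{17}$$

Let $\|F\|=1$ and $f=R_{W_\varepsilon}F$. Then $\|f\|_{H^2}\lesssim1$. We use radial correctors, as in the classical theory of perforated domains and in [K13]. Put
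$$q(r)=\frac1\omega\int_{\max(r,\varepsilon)}^\eta t^{1-m}dt,\qquad\text{so that}\qquad\frac1c=\frac\ell{\omega\varepsilon^{m-1}}+2q(\varepsilon).$$
Let $q_p$ equal $q(r)$ on $U_p$ and $0$ elsewhere. Then $\|dq_p\|^2\lesssim1/c$ and $\|q_p\|^2\lesssim\eta^2/c$.

Define the currents $i_p=c(f_p-f_{\bar p})=-i_{\bar p}$. By (4), $\sum_pi_p^2/c\lesssim\kappa+1\lesssim1$. Put
$$g=f^\flat-\sum_{p\in I}i_pq_p,\qquad v=Tg .$$
Then $g_p-g_{\bar p}=i_p\ell/(\omega\varepsilon^{m-1})$, and so $\|v\|_1\lesssim1$. Since $\sqrt{\nu+\tau}\lesssim\ell+\eta$, estimates (7) and (12) give
$$\|f-f^\flat\|_{H^1}+\|f-g\|_X+\|v\|_{B\cup C}\lesssim\ell+\eta.\tag{18}$$

Let $\|w\|_1\le1$, and let $[w]_p$ be the mean of $w(\eta)$ over $S$. By (8), Gauss's lemma and Lemma 2.1,
$$\langle dv,dw\rangle_C=\sum_{p\in I}i_pw_p,\qquad\langle dq_p,dw\rangle=w_p-[w]_p+O\big(\eta\|dq_p\|\|dw\|_{U_p}\big).$$
The terms containing $w_p$ cancel, and we obtain
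$$\langle dg,dw\rangle_X+\langle dv,dw\rangle_C=\langle df^\flat,dw\rangle_X+\sum_{p\in I}i_p[w]_p+O(\eta).$$

By (2) and (3),
$$c\sum_p\big([w]_p-\langle w\rangle_p\big)^2+c\sum_p\big(f_p-\langle f\rangle_p\big)^2\lesssim cQ\le c\eta^{2-m}+\eta^2\omega c\,q(\varepsilon)\lesssim\eta^2 .$$
Therefore $\sum_pi_p[w]_p=\langle W_\varepsilon f,w\rangle+O(\eta)$.

Insert this in (10), together with $\langle F,w\rangle_X=b_X(f,w)+\langle W_\varepsilon f,w\rangle$. By (7) and (18), $\operatorname{Res}(w)=O(\ell+\eta)$. Now (9) and (18) give $\|R_MF-f\|\lesssim\ell+\eta$, which is (17).

The resolvent identity gives
$$R_W-R_{W_\varepsilon}=(1-R_{W_\varepsilon}W_\varepsilon)\,R_X(W_\varepsilon-W)R_X\,(1-WR_W).$$
The outer factors are uniformly bounded, and so are their inverses $1+R_XW_\varepsilon$ and $1+WR_X$. Hence $\|R_W-R_{W_\varepsilon}\|\asymp\mathfrak d$, and (a) follows.

**(b)** Choose a maximal $\beta$-separated set $\{x_n\}$ in $X$. Assign each $p\in I^-$ to some $x_n$ within distance $\beta$. The balls $B_n=B(x_n,2\beta)$ have bounded overlap. Let $f\in H^1(X)$, with mean $a_n$ on $B_n$. The bound on the marginals and $c\lesssim\eta^m$ give
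$$\sum_{p\text{ assigned to }x_n}\iint\big(f(x)-\langle f\rangle_p\big)^2d\pi_p\lesssim\|f-a_n\|_{B_n}^2\lesssim\beta^2\|df\|_{B_n}^2 .$$
The same argument applies to the second variable and the points $\bar p$. By the triangle inequality,
$$\big|\langle W_\pi f,f\rangle^{1/2}-\langle W_\varepsilon f,f\rangle^{1/2}\big|\lesssim\beta\|df\| .$$
Both operators are bounded. Taking $f=R_XF$ gives $\mathfrak d\lesssim\beta$, and (a) applies.

**(c)** The measures have total mass $c\,\#I^-\lesssim|X|$, so convergent subsequences exist. Let $f$ be continuous. Passing to the limit in $c\sum_p\langle f\rangle_p^2\lesssim\|f\|^2$ shows that the marginals of $\pi$ have bounded densities. Also $\langle W_\varepsilon f,f\rangle\to\langle W_\pi f,f\rangle$.

By uniform boundedness and density, $W_\varepsilon\to W_\pi$ in the weak operator topology. Since $R_X$ is compact, $\mathfrak d\to0$, and (a) applies. ∎

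**Example.** Let $X$ be two copies of $\mathbb R^m$, joined at the points of a cubic lattice with cells $Y_p$.

For Theorem 3, take $\eta$ to be half the lattice spacing. Let $\pi_p$ be the image of $c|Y_p|^{-1}1_{Y_p}dx$ under $x\mapsto(x,\phi(x))$. For bounded $\kappa$, the resolvent $R_M$ is then within $O(\ell+\eta)$ of the resolvent of
$$\begin{pmatrix}\Delta+V&-V\\-V&\Delta+V\end{pmatrix},\qquad V=\frac c{|Y_p|}.$$

For Theorem 4, take $\eta=\operatorname{diam}Y_p$. Then $\rho_\varepsilon$ is the constant $\rho=|C_*|/|Y_p|$ on one sheet, and the limit operator is $(1+\rho/2)^{-1}\Delta$ on $\mathbb R^m$.

These are the differential expressions found at the level of spectra in [K13].
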